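\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,geometry,natbib,mathrsfs,indentfirst,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{Learning to Agree with Few Decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Sugiura (2026) identifies pseudo-reciprocity as the network condition for
consensus under the sure-thing principle. The proof of necessity uses a
decision set that grows with the network. We show that four decisions suffice
for every network, even when the principle is extended to overlapping events.
Under this stronger principle, four is optimal. We also characterize consensus
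for every bound on the number of decisions that agents actually take. From
three onward, the condition is pseudo-reciprocity. With two, directed triangles
can replace bidirectional links. Under the ordinary principle, the case of a
three-element decision set remains open.
\end{abstract}

\section{Introduction}\label{sec:introduction}

People who watch one another's choices usually choose from a short list, such
as buy, hold, or sell. The list limits what they can tell one another, and it
also limits the ways in which they can disagree. How does its length affect
which networks lead to consensus? The study of such questions starts with
\citet{aumann} and \citet{geanakoplos}, whose agents announce posteriors.
\citet{cave} and \citet{bacharach} allow any common decision function that
obeys the \textit{sure-thing principle}. In that setting, consensus follows
when the network is connected and its links are bidirectional
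\citep{krasucki,muellerfrank,crescenzi}, but it can fail when they are not
\citep{parikh}. \citet{sugiura} finds the exact condition,
\textit{pseudo-reciprocity}: repeatedly merging two groups that are linked in
both directions must eventually unite all agents.

That characterization quantifies over all decision sets at once. If the mergers
stop at $m\geq2$ groups, the environment that witnesses disagreement has agents
taking $m+1$ different decisions. Its decision set also contains a further
element for each of the $2^{2^m}$ events. The result therefore leaves open
whether pseudo-reciprocity is necessary for any fixed finite decision set.

Our main result is that it is necessary for every decision set with at least
four elements (Theorem~\ref{thm:four}). The witness is an explicit rule that
compares three decisions in pairs and uses the fourth when the comparisons form
a cycle. This rule obeys the sure-thing principle even for overlapping events.
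Among rules with that property the number four cannot be lowered: with three
decisions, almost every large tournament ensures consensus, although a
tournament has no bidirectional link (Theorem~\ref{thm:three}).

We then count the decisions that agents take rather than those available to
them, and obtain a complete classification (Theorem~\ref{thm:use}). With three
or more decisions in use, the condition is again pseudo-reciprocity. With two,
it is a weaker condition, \textit{triadic reciprocity}, which also lets three
groups merge along a directed triangle. The special role of three agents goes
back to \citet{parikh}, who obtain consensus among three agents for weakly
convex decision functions. Corollary~\ref{cor:binary} extends that conclusion
to all triadically reciprocal networks. Under the ordinary sure-thing
principle, we do not determine the networks that ensure consensus when the
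decision set itself has two or three elements; see Remark~\ref{rem:open}.

Section~\ref{sec:preliminaries} sets up the model, and
Section~\ref{sec:reciprocity} introduces the two network conditions. The
results are in Section~\ref{sec:results} and their proofs in
Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Basic notions}

We use the model of \citet{sugiura}. A network $(I,g)$ consists of agents
$I=\{1,\ldots,n\}$, $n\geq2$, and directed links between distinct agents. We
write $j\to i$ if $g(j,i)=1$. In that case $j$ is a \textit{sender} of $i$, and
$i$ is a \textit{recipient} of $j$. The senders of $i$ form the set $S(i)$. No
connectedness is assumed.

A \textit{decision environment} $\mathscr D=(\Omega,D,f)$ has a state space
$\Omega$ of any cardinality, a decision set $D$, and a decision function
$f:2^\Omega\to D$ shared by all agents. Given a profile
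$\Pi=(\Pi_1,\ldots,\Pi_n)$ of partitions of $\Omega$, agent $i$ takes the
decision $f_i(\omega):=f(\Pi_i(\omega))$ at state $\omega$. The value
$f(\emptyset)$ plays no role. Every environment is required to satisfy the
following.

\begin{assumption}[Sure-thing principle, STP]\label{ass:stp}
If $f$ takes the same value $d$ on all members of a non-empty family of
pairwise disjoint non-empty events, then it takes the value $d$ on their union.
\end{assumption}

We say that $f$ satisfies \textit{strong STP} if the same holds without the
words ``pairwise disjoint.'' Preservation under arbitrary unions is a familiar
condition in agreement theory; see \citet{rubinstein}. It holds, for instance,
for an agent who picks her favorite among the decisions that are feasible at
every state she considers possible.

\subsection{Communication and updating}

In each round, every agent learns the current decisions of her senders and
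refines her partition accordingly. A profile is a \textit{steady state} if a
round leaves it unchanged, that is, if
\begin{equation}\label{eq:steady}
 f_j\text{ is constant on each cell of }\Pi_i\qquad\text{whenever }j\to i.
\end{equation}
From any initial profile the process reaches a steady state, possibly after
transfinitely many rounds \citep{crescenzi,sugiura}. A process started at a
steady state stays there. The possible outcomes of learning are thus the
profiles satisfying \eqref{eq:steady}, and we work only with these.

\subsection{Consensus}

The \textit{decisions in use} at a profile are the elements of
$\{f_i(\omega):i\in I,\ \omega\in\Omega\}$. They are the messages that can be
sent at that profile.

\begin{definition}\label{def:consensus}
A network \emph{ensures consensus between $i$ and $j$}
\begin{enumerate}
 \item[(a)] \emph{over $D$}, if $f_i=f_j$ at every steady state of every
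 environment with decision set $D$;
 \item[(b)] \emph{over $D$ under strong STP}, if this holds for those
 environments in (a) that satisfy strong STP;
 \item[(c)] \emph{with $k$ decisions in use}, if $f_i=f_j$ at every steady
 state, of any environment, at which at most $k$ decisions are in use.
\end{enumerate}
It \emph{ensures consensus} in one of these senses if it does so between every
two agents.
\end{definition}

The notion studied by \citet{sugiura} requires (a) for all $D$ simultaneously.

\section{Pseudo-reciprocity and triadic reciprocity}\label{sec:reciprocity}

A \textit{grouping} is a partition of $I$ into \textit{blocks}. For distinct
blocks $P$ and $Q$, write $P\to Q$ if some member of $P$ is a sender of some
member of $Q$. Two blocks form a \textit{mutual pair} if $P\to Q\to P$, and
three blocks form a \textit{triangle} if $P\to Q\to R\to P$.

\begin{definition}\label{def:merger}
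A \emph{merger} replaces a mutual pair by the union of its two blocks. A
\emph{short merger} replaces a mutual pair or a triangle by the union of its
blocks.
\end{definition}

Start from the grouping into singletons and perform mergers until none is
possible. The result is the \textit{terminal minor} of \citet{sugiura}. Doing
the same with short mergers gives what we call the \textit{triadic minor}. Our
proofs apply to any order of the steps. Theorems~\ref{thm:four}
and~\ref{thm:use} describe the blocks without reference to that order, so
neither minor depends on it. For the terminal minor this is Proposition~1 of
\citet{sugiura}.

\begin{definition}\label{def:reciprocity}
A network is \emph{pseudo-reciprocal} if its terminal minor is $\{I\}$. It is
\emph{triadically reciprocal} if its triadic minor is $\{I\}$.
\end{definition}

For weakly connected networks, which are the subject of Theorem~1 of
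\citet{sugiura}, the first definition agrees with the original one by
Corollary~1 of that paper.

\begin{example}\label{ex:triadic}
Let the links be $1\to2\to3\to1$ and $3\to4\to5\to1$. No mutual pair exists,
so the terminal minor consists of singletons. A short merger forms the block
$\{1,2,3\}$, which then lies on a triangle with $\{4\}$ and $\{5\}$. The
network is therefore triadically reciprocal. A directed ring, by contrast, is
triadically reciprocal only if it has at most three agents.
\end{example}

\begin{example}\label{ex:tournament}
In a \emph{tournament}, every two agents are linked in exactly one direction.
No tournament is pseudo-reciprocal, but every strongly connected one is
triadically reciprocal. Indeed, under any grouping with at least two blocks,
the blocks contain a directed cycle and every two of them are linked. A
shortest cycle has length at most three, since a chord of a longer cycle would
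produce a shorter one.
\end{example}

\section{Results}\label{sec:results}

\subsection{The characterization with four decisions}

\begin{theorem}\label{thm:four}
Fix a set $D$ with $|D|\geq4$. For any network and any agents $i$ and $j$, the
following are equivalent:
\begin{enumerate}
 \item[\textnormal{(i)}] Consensus between $i$ and $j$ is ensured over $D$.
 \item[\textnormal{(ii)}] Consensus between $i$ and $j$ is ensured over $D$
 under strong STP.
 \item[\textnormal{(iii)}] One block of the terminal minor contains both $i$
 and $j$.
\end{enumerate}
In particular, a network ensures consensus over $D$ if and only if it is
pseudo-reciprocal.
\end{theorem}

The implication from (iii) to (i) is due to \citet{sugiura}. The new part is
the implication from (ii) to (iii), which strengthens the necessity statements
in Theorems~1 and~2 of that paper.

\begin{remark}\label{rem:witness}
A single finite environment witnesses all the failures at once. At its steady
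state only three decisions are in use, and the blocks of the terminal minor
take every possible combination of them.
\end{remark}

\subsection{Consensus with three decisions}

The fourth decision is never taken in the steady state of
Remark~\ref{rem:witness}. Under strong STP it is nevertheless indispensable.

\begin{theorem}\label{thm:three}
For each $n\geq120$, some tournament on $n$ agents ensures consensus under
strong STP over every $D$ with $|D|\leq3$. The fraction of tournaments on $n$
agents with this property tends to one as $n\to\infty$.
\end{theorem}

Tournaments are not pseudo-reciprocal, so Theorems~\ref{thm:four}
and~\ref{thm:three} give an exact threshold.

\begin{corollary}\label{cor:threshold}
Under strong STP, the networks that ensure consensus over $D$ are exactly the
pseudo-reciprocal ones if and only if $|D|\geq4$.
\end{corollary}

\subsection{Decisions in use}

We return to ordinary STP and bound the number of decisions in use. The case
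$k=1$ is trivial, so the next theorem covers every bound of interest.

\begin{theorem}\label{thm:use}
A network ensures consensus between $i$ and $j$ with $k$ decisions in use if
and only if $i$ and $j$ share a block of
\begin{enumerate}
 \item[\textnormal{(i)}] the terminal minor, when $k\geq3$;
 \item[\textnormal{(ii)}] the triadic minor, when $k=2$.
\end{enumerate}
Thus consensus among all agents is characterized by pseudo-reciprocity for
$k\geq3$ and by triadic reciprocity for $k=2$.
\end{theorem}

The sufficiency in part (ii) extends to ordered decisions. Let $D$ be linearly
ordered. Call $f$ \textit{weakly convex} if, for every $d\in D$, the binary
function $E\mapsto\mathbf 1\{f(E)>d\}$ satisfies STP. On a finite state space,
this says that $f(E\cup F)$ lies weakly between $f(E)$ and $f(F)$ whenever $E$
and $F$ are disjoint and non-empty.

\begin{corollary}\label{cor:binary}
In a triadically reciprocal network, all agents agree at every steady state of
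every environment in which $|D|=2$ or $f$ is weakly convex.
\end{corollary}

Over unrestricted decision sets, consensus needs at least one bidirectional
link and at least $2(n-1)$ links in all
\citep[Corollary~1 and Proposition~2]{sugiura}. With two decisions in use,
the first requirement disappears and the second falls by about a quarter.

\begin{proposition}\label{prop:links}
The least number of links in an $n$-agent network that ensures consensus with
two decisions in use is $\lceil3(n-1)/2\rceil$. For odd $n$, it is attained by
a network with no bidirectional link.
\end{proposition}

\begin{remark}\label{rem:open}
Under ordinary STP, pseudo-reciprocity characterizes consensus over $D$ when
$|D|\geq4$. It does not when $|D|=2$, by Corollary~\ref{cor:binary} and
Example~\ref{ex:triadic}. We have not settled the case $|D|=3$. By
Theorem~\ref{thm:three}, a proof of necessity in that case would have to use
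functions that violate strong STP. We also do not know whether triadic
reciprocity is necessary for consensus over a two-element set: the witness for
Theorem~\ref{thm:use}(ii) has two decisions in use, but its decision set is
larger.
\end{remark}

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:agreement} proves the positive results.
Section~\ref{sec:separation} constructs the two environments in which agents
disagree, and Section~\ref{sec:main} combines these ingredients.

\subsection{Fixed points and agreement}\label{sec:agreement}

Call $E$ a \textit{$d$-event} if $E=\emptyset$ or $f(E)=d$. A disjoint union of
$d$-events is a $d$-event, and under strong STP so is any union of $d$-events.
An event that is both a $d$-event and an $e$-event, with $d\neq e$, is empty.

\begin{lemma}\label{lem:visible}
At a steady state, let $E$ be an event determined by the decisions of agent $i$
and her senders. If $f_i=d$ on $E$, then $E$ is a $d$-event.
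\end{lemma}

\begin{proof}
By \eqref{eq:steady}, $E$ is a union of cells of $\Pi_i$. Each of these cells
has value $d$, so STP applies.
\end{proof}

Part (i) of the next lemma is Lemma~7 of \citet{sugiura}, and rests on the
argument of \citet{cave} and \citet{bacharach}. We include the short proof.

\begin{lemma}\label{lem:merge}
At a steady state, $f_i=f_j$ in each of the following cases:
\begin{enumerate}
 \item[\textnormal{(i)}] $i$ and $j$ share a block of the terminal minor;
 \item[\textnormal{(ii)}] they share a block of the triadic minor, and at most
 two decisions are in use.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that each step preserves agreement within blocks. Suppose that the step
unites $P_1\to\cdots\to P_\ell\to P_1$, where $\ell\in\{2,3\}$, and that the
members of $P_t$ have the common rule $\varphi_t$. Indices are taken modulo
$\ell$. Some member of $P_t$ has a sender in $P_{t-1}$. By
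Lemma~\ref{lem:visible},
\[
 E_t(d,e):=\{\varphi_{t-1}=d,\ \varphi_t=e\}
\]
is therefore an $e$-event.

If $\ell=2$, then $E_2(d,e)=E_1(e,d)$ is both an $e$-event and a $d$-event. It
is empty for $d\neq e$, so $\varphi_1=\varphi_2$. This proves (i).

Now let $\ell=3$, and suppose that the decisions in use are among $0$ and $1$.
Let $X$ be the event that $\varphi_1,\varphi_2,\varphi_3$ are not all equal. A
non-constant cyclic sequence of three bits passes exactly once from $0$ to $1$
and exactly once from $1$ to $0$. Hence
\[
 X=\bigsqcup_{t=1}^3E_t(0,1)=\bigsqcup_{t=1}^3E_t(1,0).
\]
So $X$ is both a $1$-event and a $0$-event, and it is empty.
\end{proof}

\begin{lemma}\label{lem:rich}
Let $n\geq3$. Suppose that for any three distinct agents $z,x,y$,
\begin{enumerate}
 \item[\textnormal{(a)}] some agent $w$ has $z\to w$, $x\to w$, and $y\to w$;
 \item[\textnormal{(b)}] some agent $w$ has $z\to w$, $x\to w$, and $w\to y$.
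\end{enumerate}
Then the network ensures consensus over $\{0,1,2\}$ under strong STP.
\end{lemma}

\begin{proof}
By (b), the network is strongly connected, and so is the subnetwork induced by
the recipients of any one agent. Fix a steady state. Each time we assert below
that an event defined by a pattern of decisions is a $d$-event, we apply
Lemma~\ref{lem:visible} to each occurrence of the pattern and then take the
union, using strong STP.

\smallskip
\noindent\emph{Step 1: three identities.}
Let $\{d,e,h\}=\{0,1,2\}$. Let $B_{de}=B_{ed}$ be the event that both $d$ and
$e$ are taken, and let $R$ be the event that all three decisions are taken. Let
$L_{de}$ be the event that some link runs from an agent taking $d$ to an agent
taking $e$. It is an $e$-event. Put $R_{de}:=R\cap L_{de}$.

At a state in $B_{de}$, strong connectedness gives a link that enters the set
of agents taking $e$ from outside, and a link that leaves the set of agents
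taking $d$. Together with $L_{de}\cup R\subseteq B_{de}$, this yields
\begin{equation}\label{eq:identities}
 B_{de}=L_{de}\cup R_{he}=L_{de}\cup R_{dh}=L_{de}\cup R.
\end{equation}
If $R=\emptyset$, then $B_{de}=L_{de}=L_{ed}$ is both an $e$-event and a
$d$-event. Every $B_{de}$ is then empty, and the agents agree. Suppose instead
that $R\neq\emptyset$, and relabel the decisions so that $f(R)=2$. We derive a
contradiction.

\smallskip
\noindent\emph{Step 2: $R_{21}$ is not a $0$-event.}
By \eqref{eq:identities}, $B_{02}=L_{02}\cup R$ is a non-empty $2$-event. It
also equals $L_{20}\cup R_{21}$, and $L_{20}$ is a $0$-event. So $R_{21}$ is
not a $0$-event. In particular, $R_{21}\neq\emptyset$.

\smallskip
\noindent\emph{Step 3: $R_{21}$ is not a $2$-event.}
Let $T_{de}$ be the event that some agents $z,x,y$ with $z\to x$, $z\to y$, and
$x\to y$ take the decisions $2,d,e$, respectively. It is an $e$-event. Let $U$
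be the event that some agent taking $2$ has one recipient taking $1$ and
another not taking $1$. The recipients of an agent induce a strongly connected
subnetwork, so
\[
 U=T_{01}\cup T_{21}=T_{10}\cup T_{12}.
\]
The first expression shows that $U$ is a $1$-event. So is the event $K$ that
some agent taking $1$ has a sender taking $0$ and a sender taking $2$. We claim
that
\begin{equation}\label{eq:cover}
 U\cup K=R_{21}\cup T_{12}.
\end{equation}
The left side is contained in the right because $T_{10}\subseteq R_{21}$ and
$K\subseteq R_{21}$. For the converse, note first that $T_{12}\subseteq U$. At
a state in $R_{21}$, choose $z,x,y$ taking $2,1,0$, with $z\to x$, and let $w$
be a common recipient as in (a). If $w$ takes $1$, the state is in $K$.
Otherwise the recipients $x$ and $w$ of $z$ show that it is in $U$. This proves
\eqref{eq:cover}.

If $R_{21}$ were a $2$-event, the non-empty event in \eqref{eq:cover} would be
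both a $1$-event and a $2$-event, which is impossible.

\smallskip
\noindent\emph{Step 4: conclusion.}
Only three decisions exist, so Steps~2 and~3 give $f(R_{21})=1$. Exchanging the
labels $0$ and $1$ gives $f(R_{20})=0$. By \eqref{eq:identities},
\[
 B_{01}=L_{01}\cup R_{21}=L_{10}\cup R_{20}.
\]
Thus $B_{01}$ is both a $1$-event and a $0$-event. But it contains the
non-empty event $R$.
\end{proof}

\subsection{The separating environments}\label{sec:separation}

Following \citet{sugiura}, we give each block one coordinate of the state and
let it observe its own coordinate and those of its senders. The work lies in
defining $f$ on all events.

Let $V$ be the set of blocks of a grouping. For $v\in V$, write
$S(v):=\{u\in V:u\to v\}$ and $N(v):=S(v)\cup\{v\}$. Given a finite set $A$ of
decisions, let $\Omega:=A^V$. A \textit{cell of $v$} is an event obtained by
fixing the coordinates in $N(v)$ and leaving all others free. It is a
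\textit{$d$-cell} of $v$ if coordinate $v$ is fixed at $d$.

\begin{lemma}\label{lem:lift}
Suppose that $f$ has value $d$ on every $d$-cell of every block, for all
$d\in A$. Give each agent $i$ the partition into the cells of her block $v(i)$.
This profile is a steady state, and $f_i(\omega)=\omega_{v(i)}$ for all $i$ and
$\omega$.
\end{lemma}

\begin{proof}
The formula for $f_i$ restates the hypothesis. If $j\to i$, then
$v(j)\in N(v(i))$. So $f_j$ is constant on the cells of $v(i)$, as
\eqref{eq:steady} requires.
\end{proof}

\begin{lemma}\label{lem:four}
Suppose that $V$ has no mutual pair, and let $\Omega=\{0,1,2\}^V$. There is a
function $f:2^\Omega\to\{0,1,2,*\}$ that satisfies strong STP and has value $d$
on every $d$-cell.
\end{lemma}

We hold a contest between each two of the decisions $0,1,2$ and choose the
decision that wins both of its contests. Three contests can form a cycle in two
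ways. We arrange that only one of the two occurs, and assign it the
value~$*$.

\begin{proof}
\emph{Step 1: construction.}
For a state $\omega$ and distinct $d,e\in\{0,1,2\}$, put
\begin{align*}
 Z_d(\omega)&:=\{v\in V:\omega_v=d\},\qquad z_d(\omega):=|Z_d(\omega)|,\\
 m_{de}(\omega)&:=\max\bigl\{|S(v)\cap Z_e(\omega)|:v\in Z_d(\omega)\bigr\},
\end{align*}
with $\max\emptyset:=-1$. Thus $m_{de}$ is the largest number of $e$'s observed
by a block whose own coordinate is $d$, and $m_{de}\leq z_e$. Order
$\mathbb Z^2$ lexicographically, let $M:=|V|+1$, and define
\[
 p(\omega):=\min\bigl\{(m_{12}(\omega),M),\
                       (m_{02}(\omega),m_{10}(\omega))\bigr\},
 \qquad
 q(\omega):=(m_{02}(\omega),z_0(\omega)).
\]
For any of these functions $r$ and any non-empty event $E$, write
$r[E]:=\min_{\omega\in E}r(\omega)$. Note that the first coordinate of $q[E]$
is $m_{02}[E]$ and that its second coordinate is less than $M$. The contests at
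$E$ are decided as follows:
\begin{align*}
 2\text{ beats }0&\quad\text{if }m_{02}[E]<z_2[E],
     &&\text{and otherwise }0\text{ beats }2;\\
 2\text{ beats }1&\quad\text{if }m_{12}[E]<z_2[E],
     &&\text{and otherwise }1\text{ beats }2;\\
 0\text{ beats }1&\quad\text{if }p[E]<q[E],
     &&\text{and otherwise }1\text{ beats }0.
\end{align*}
Set $f(E):=d$ if $d$ beats both other decisions. Set $f(E):=*$ if $0$ beats
$1$, $1$ beats $2$, and $2$ beats $0$. Define $f(\emptyset)$ arbitrarily.

\smallskip
\noindent\emph{Step 2: $f$ is defined on every event.}
The only outcome not yet covered is that $0$ beats $2$, $2$ beats $1$, and $1$
beats $0$. The first two of these give $m_{12}[E]<z_2[E]\leq m_{02}[E]$. Hence
$p[E]\leq(m_{12}[E],M)<q[E]$, so $0$ beats $1$. The uncovered outcome therefore
never occurs.

\smallskip
\noindent\emph{Step 3: $f$ satisfies strong STP.}
Each contest tests an inequality of the form $r[E]<s[E]$. Let $F$ be the union
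of a non-empty family of non-empty events. If $r[E]<s[E]$ for every member,
choose a member with $s[E]=s[F]$. Then $r[F]\leq r[E]<s[F]$. If instead
$r[E]\geq s[E]$ for every member, choose one with $r[E]=r[F]$. Then
$s[F]\leq s[E]\leq r[F]$. So each outcome of each contest is preserved under
unions. Each of the four values of $f$ is defined by a conjunction of such
outcomes, and is preserved as well.

\smallskip
\noindent\emph{Step 4: the contests involving $2$.}
Let $C$ be a $d$-cell of $v$, and let $k$ be the number of coordinates in
$N(v)$ that are fixed at $2$. Then $z_2[C]=k$.

If $d\in\{0,1\}$, then at every $\omega\in C$ the block $v$ lies in
$Z_d(\omega)$ and has $k$ senders in $Z_2(\omega)$. So $m_{d2}[C]\geq k$, and
$d$ beats $2$.

If $d=2$, fix $e\in\{0,1\}$ and let $\omega\in C$ be the state whose
coordinates outside $N(v)$ all equal $1-e$. The set $Z_2(\omega)$ has $k\geq1$
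members, one of which is $v$. Each $u\in Z_e(\omega)$ is a sender of $v$, so
$v\notin S(u)$ because there is no mutual pair. Hence
$m_{e2}(\omega)\leq k-1$, and $2$ beats $e$.

\smallskip
\noindent\emph{Step 5: $1$ beats $0$ on a $1$-cell.}
Let $C$ be a $1$-cell of $v$, and fix $\omega\in C$. We show that
$p(\omega)\geq q[C]$. By Step~4,
$m_{12}(\omega)\geq z_2[C]\geq m_{02}[C]$. Therefore
$(m_{12}(\omega),M)>q[C]$.

Next, obtain $\omega'\in C$ from $\omega$ by changing every $0$ outside $N(v)$
into a $1$. This leaves $Z_2$ unchanged and does not enlarge $Z_0$, so
$m_{02}(\omega')\leq m_{02}(\omega)$. Also
$z_0(\omega')=|S(v)\cap Z_0(\omega)|\leq m_{10}(\omega)$, since $\omega_v=1$.
Thus $(m_{02}(\omega),m_{10}(\omega))\geq q(\omega')\geq q[C]$. Both terms in
the definition of $p(\omega)$ are at least $q[C]$, as required.

\smallskip
\noindent\emph{Step 6: $0$ beats $1$ on a $0$-cell.}
Let $C$ be a $0$-cell of $v$, and choose $\omega\in C$ with $q(\omega)=q[C]$.
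Put
\[
 Y:=Z_0(\omega),\qquad H:=\{u\in V:Y\subseteq S(u)\}.
\]
No block is its own sender, so $H\cap Y=\emptyset$. There is no mutual pair, so
no member of $H$ is a sender of a member of $Y$. Since $v\in Y$, it follows
that $H\cap N(v)=\emptyset$.

Obtain $\omega'$ from $\omega$ by setting all coordinates in $H$ to $2$. Then
$\omega'\in C$ and $Z_0(\omega')=Y$. No coordinate observed by a member of $Y$
has changed, so $m_{02}(\omega')=m_{02}(\omega)$. Every block in $Z_1(\omega')$
lies outside $H$, and hence $m_{10}(\omega')\leq|Y|-1$. Consequently
\[
 p[C]\leq(m_{02}(\omega'),m_{10}(\omega'))<(m_{02}(\omega),|Y|)=q[C].
\]

By Steps~4--6, $d$ wins both of its contests on every $d$-cell.
\end{proof}

The second environment is binary. We borrow from \citet{sugiura} the device of
giving each leftover event a decision of its own. The absence of triangles is
used in Step~1.

\begin{lemma}\label{lem:two}
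Suppose that $V$ has no mutual pair and no triangle, and let
$\Omega=\{0,1\}^V$. There is a decision function on $2^\Omega$ that satisfies
STP and has value $d$ on every $d$-cell, for $d=0,1$.
\end{lemma}

\begin{proof}
Let $\mathcal A_d$ consist of the non-empty events that are disjoint unions of
$d$-cells, possibly of different blocks.

\smallskip
\noindent\emph{Step 1: $\mathcal A_0\cap\mathcal A_1=\emptyset$.}
Suppose that $X$ belongs to both. Fix a partition $\mathcal C_0$ of $X$ into
$0$-cells and a partition $\mathcal C_1$ of $X$ into $1$-cells. Choose
$\omega\in X$ with as few zeros as possible. It lies in some
$C_0\in\mathcal C_0$, a $0$-cell of a block $u$, and in some
$C_1\in\mathcal C_1$, a $1$-cell of a block $v$. Then $\omega_u=0$ and
$\omega_v=1$, so $u\neq v$. Moreover $u\to v$: otherwise, changing coordinate
$u$ to $1$ would give a state in $C_1\subseteq X$ with fewer zeros.

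Let $O:=\{v\}\cup\{w\in V:v\to w\}$. Since there is no mutual pair,
$v\notin N(u)$ and $u\notin O$. Since there is no triangle, no recipient of $v$
is a sender of $u$. Hence $O\cap N(u)=\emptyset$. Obtain $\eta$ from $\omega$
by setting all coordinates in $O$ to $0$. Then $\eta\in C_0\subseteq X$, so
$\eta$ lies in some $C'\in\mathcal C_1$, a $1$-cell of a block $w$. As
$\eta_w=1$, we have $w\notin O$, which means that $v\notin N(w)$.

Obtain $\eta'$ from $\eta$ by resetting coordinate $v$ to $1$. Then
$\eta'\in C'$, because $v\notin N(w)$. Also $\eta'\in C_1$, because $\eta'$
differs from $\omega$ only at recipients of $v$, and these lie outside $N(v)$.
Two members of $\mathcal C_1$ that meet are equal, so $C'=C_1$. This is
impossible, since $\eta\in C'$ has $\eta_v=0$, whereas coordinate $v$ equals
$1$ throughout $C_1$.

\smallskip
\noindent\emph{Step 2: the decision function.}
Put $f(E):=d$ for $E\in\mathcal A_d$. For every other event $E$, let $f(E)$ be
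a new symbol used for $E$ alone. By Step~1, $f$ is well defined. Each
$\mathcal A_d$ is closed under disjoint unions, and each new symbol is the
value of only one event. Hence STP holds.
\end{proof}

\subsection{Proofs of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Lemma~\ref{lem:merge}(i) shows that (iii) implies (i), and (i) clearly implies
(ii). For the remaining implication, identify four elements of $D$ with
$0,1,2,*$, and let $V$ be the set of blocks of the terminal minor. It has no
mutual pair. Lemmas~\ref{lem:four} and~\ref{lem:lift} give a finite environment
that satisfies strong STP, and a steady state with
$f_i(\omega)=\omega_{v(i)}$ on $\{0,1,2\}^V$. Agents in different blocks read
off different coordinates, so their rules differ. Thus (ii) fails whenever
(iii) does. This also proves Remark~\ref{rem:witness}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
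We use the random-tournament argument of \citet{erdos}. Orient the link between
each two agents by an independent fair coin toss. Fix distinct $z,x,y$ and one
of the two conditions in Lemma~\ref{lem:rich}. Each of the other $n-3$ agents
can serve as $w$ with probability $1/8$, independently of the rest. The
probability that the hypothesis of the lemma fails is therefore at most
\[
 2n^3(7/8)^{n-3}.
\]
This bound is below $1$ at $n=120$, decreases from there on, and tends to $0$.
Lemma~\ref{lem:rich} now gives the result for $D=\{0,1,2\}$, and every smaller
decision set can be regarded as a subset of this one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:use}]
Sufficiency in both parts is Lemma~\ref{lem:merge}. Necessity in (i) follows
from the steady state in the proof of Theorem~\ref{thm:four}, where three
decisions are in use. For necessity in (ii), let $V$ be the set of blocks of
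the triadic minor. It has no mutual pair and no triangle.
Lemmas~\ref{lem:two} and~\ref{lem:lift} give a steady state with
$f_i(\omega)=\omega_{v(i)}$ on $\{0,1\}^V$. Two decisions are in use there, and
agents in different blocks have different rules.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
The case $|D|=2$ is contained in Theorem~\ref{thm:use}(ii). Let $f$ be weakly
convex and fix $d\in D$. By \eqref{eq:steady}, a steady state for $f$ is also a
steady state for the binary function $\mathbf 1\{f>d\}$, which satisfies STP.
Hence $\mathbf 1\{f_i>d\}=\mathbf 1\{f_j>d\}$ for all $i$ and $j$. Since $d$
was arbitrary, $f_i=f_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:links}]
By Theorem~\ref{thm:use}(ii), such a network is reduced to $\{I\}$ by short
mergers. A step that unites $\ell\in\{2,3\}$ blocks lowers the number of blocks
by $\ell-1$. It uses $\ell\geq\frac32(\ell-1)$ links that join different blocks
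before the step and lie inside one block afterwards. No link is used twice, and
the number of blocks falls by $n-1$ in total. This gives the lower bound.

For the upper bound, take $\lfloor(n-1)/2\rfloor$ directed triangles that share
agent $1$ and are otherwise disjoint. If $n$ is even, link the remaining agent
with agent $1$ in both directions. This network is triadically reciprocal and
has $\lceil3(n-1)/2\rceil$ links.
\end{proof}

\end{document}
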